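# Drift-free storage of multiple space representations: the optimal capacity of the multi-chart network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a network of $N$ threshold-linear units that stores $p=\alpha N$ random charts of an environment of size $|M|$. In earlier treatments, interference breaks each chart into isolated stable positions, and the optimal load computed for binary units vanishes as the spatial error goes to zero. We prove that threshold-linear units can reach zero error at an extensive load. With piecewise-linear place fields, there are pairwise couplings for which every position of every chart is an exact fixed point and every chart has a macroscopic basin of attraction. In a large $d$-dimensional environment, any load below $1/(2^{d+1}a\ln|M|)$ is attainable to leading order, where $a$ is the fraction of units used by a chart. In one dimension the constant $1/4$ is optimal for exact storage, over all couplings and all field shapes.

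## I. INTRODUCTION

An animal that stops in the dark must hold on to its estimate of where it is. In attractor models of the hippocampus this estimate is a peak of activity in a *chart*, an arrangement of place cells by the positions of their fields. The peak should be able to rest anywhere in the chart, and one set of synapses must support the charts of many environments [1].

Battaglia and Treves [2] computed the capacity of such a network, for threshold-linear units and additive Hebbian couplings. Solving mean-field equations numerically, they found $\alpha_c\sim1/\ln|M|$. Later mean-field studies covered binary units, other kernels and other geometries [3,4]. Supra-linear storage has been obtained by going beyond pairwise couplings [5].

These capacities count a chart as stored if a peak exists somewhere in it. Crosstalk from the other charts drives the peak to a few preferred places, so most positions are not remembered [3,6]. Battista and Monasson [7] made this quantitative by extending Gardner's calculation [8] to binary place cells with optimal couplings. They found that a spatial error $\epsilon$ allows a load $\alpha_c\sim|\ln\epsilon|^{-d}$, which vanishes for a true continuous attractor. Agmon and Burak [9] reduced the drift in rate networks by numerically optimizing small weight corrections. For a single ring, Noorman *et al.* [10] showed that a few tuned threshold-linear units can have an exact continuum of fixed points, made of straight segments.

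Here we show that exact continua can be stored for an extensive number of random charts, in any dimension, and we find the optimal load in one dimension. We also prove that the charts attract. This needs a separate argument, because stored fixed points can lose stability well below the Gardner capacity [11]. The proofs use no replicas.

Section II describes one chart. Section III gives the capacity for many charts and proves stability. Section IV computes the stored information. The probabilistic estimates are in the Appendices.

## II. THE SINGLE MAP NETWORK

The rates obey
$$\frac{dV_i}{d\tau}=-V_i+\Big[\sum_jJ_{ij}V_j+b_i\Big]^+ .\tag{1}$$
If no input changes sign along the segment joining two fixed points, the whole segment consists of fixed points. Finitely many conditions can therefore fix a continuum, provided that place fields begin and end on a common grid. This is the mechanism of Ref. [10]. We need a version with wide, flat fields in any dimension.

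### A. Place fields

Triangulate $\mathbb R^d$ in the standard way: a set of lattice points spans a simplex if all its differences lie in $\mathcal N=\{0,1\}^d\cup\{0,-1\}^d$. Fix an odd integer $w$. Let $B\subset\mathbb Z^d$ be the centered cube with $w$ sites per side, and put $m=w^d$.

The place field $f_w$ equals $1$ on $B$, equals $0$ at the other lattice points, and is affine on each simplex. In one dimension it is a trapezoid. Position $x$ is represented by $v_c(x)=f_w(x-c)$, $c\in\mathbb Z^d$.

If $x=\sum_l\lambda_lx_l$ in barycentric coordinates, then $v(x)=\sum_l\lambda_l\mathbf 1_{x_l+B}$. The center of mass of $v(x)$ is exactly $x$, so the grid does not limit the resolution.

Two sites can be active together only if their difference lies in $D=B-B+\mathcal N$. This set consists of the points of $\{-w,\dots,w\}^d$ that do not have both a coordinate $w$ and a coordinate $-w$. Hence
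$$|D|=2(2w)^d-(2w-1)^d .$$

### B. Couplings and energy

Let $\mathbf e_j$ be the coordinate vectors. For $\theta>1$ define
$$q(c)=\sum_{j=1}^d\mathbf 1[c\in\mathbb Z\mathbf e_j]\Big(\mathbf 1[w\text{ divides }c_j]-\frac1w\Big),\qquad K(c)=\big(\theta+\delta_{c,0}-q(c)\big)\mathbf 1_D(c),$$
and put $\beta=\theta+1$.

A *window* is a set of sites $\Omega=\{c:|c-x_0|_\infty\le2w\}$. On a window, consider rates $u\ge0$ with couplings $W_{cc'}=K(c-c')-\beta$ and input $m$. Their velocity is $F(u)=-\min(u,g)$ componentwise, where $g=u-Wu-m$ is the gradient of
$$E(u)=\frac12\Big(\sum_cu_c-m\Big)^2+\frac12\sum_{c,c'}q(c-c')u_cu_{c'}+\frac12\sum_{c-c'\notin D}\big(\theta-q(c-c')\big)u_cu_{c'} .\tag2$$
The last term penalizes incompatible pairs. This device is familiar from the Motzkin–Straus form and from the theory of permitted sets [12]. The dissipation is $\Gamma=-g\cdot F\ge\|F\|^2$.

**Lemma 1.** *For $u\ge0$ we have $E\ge0$. The zero set $\mathcal A$ of $E$ consists of the $v(x)$ supported in $\Omega$, and these are fixed points. Near $\mathcal A$,*
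$$\|F\|^2\le CE\le C'\,\Gamma,$$
*with constants depending only on $d,w,\theta$.*

*Proof.* The third term of (2) is nonnegative because $|q(c)|\le1$ for $c\ne0$. The second is a sum, over lines parallel to the axes, of $\frac12[\sum_rs_r^2-(\sum_rs_r)^2/w]\ge0$. Here $s_r$ is the total rate in residue class $r$ mod $w$ on the line. All three terms vanish at $v(x)$.

Conversely, let $E(u)=0$. The third term confines $u$ to a cube $x_1+B+\{0,1\}^d$. The second makes each line of this cube a combination of $(1,\dots,1,0)$ and $(0,1,\dots,1)$. So $u=\sum_{e\in\{0,1\}^d}\lambda_e\mathbf 1_{x_1+e+B}$, where the $\lambda_e\ge0$ are the values of $u$ at the corners.

Two corners differ by $w(e-e')$, which lies in $D$ only if $e-e'\in\mathcal N$. The first term gives $\sum\lambda_e=1$. Thus $u=v(x)$ for some $x$.

For $0<h\le1$ we have $u+hF\ge0$, and so $0\le E(u+hF)\le E-h\Gamma+Ch^2\|F\|^2$. A small $h$ gives $\|F\|^2\le CE$. In particular $F=0$ on $\mathcal A$.

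Now let $u$ be a fixed point close to $v\in\mathcal A$. Complementarity and continuity give $u\cdot g(u)=v\cdot g(v)=u\cdot g(v)=v\cdot g(u)=0$. Hence $E(u)=\frac12(g(u)+g(v))\cdot(u-v)=0$. Near $\mathcal A$ there are thus no other fixed points. Since $F$ is piecewise affine, Hoffman's error bound [13], applied on each piece, gives $\operatorname{dist}(u,\mathcal A)\le C\|F\|$ there.

With $v$ the point of $\mathcal A$ nearest to $u$, we have $E(u)\le g\cdot(u-v)+C\|u-v\|^2$. Coordinates with $g_c>u_c$ contribute at most $\Gamma$ to the scalar product. For the others $|g_c|=|F_c|$. Therefore $E\le\Gamma+C\|F\|^2\le C\Gamma$. ∎

## III. STORING MORE THAN ONE MAP

Let $M=(\mathbb R/\ell\mathbb Z)^d$, with $n=|M|=\ell^d$ lattice sites. In chart $\mu$, unit $i$ has a field with probability $a$, and its center $r_i^\mu$ is then uniform on the sites. All choices are independent. The states to be stored are
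$$V_i^\mu(x)=f(x-r_i^\mu),\qquad x\in M,$$
with $V_i^\mu=0$ for units without a field. We write the load as
$$p=\Big\lfloor\frac{\gamma N}{a\ln n}\Big\rfloor,\qquad\alpha=\frac pN .$$
As in Ref. [2], the limit $N\to\infty$ is taken at fixed $|M|$.

Constants $C,c>0$ may depend on $d,f,a,\gamma$, but not on $n$ or $N$. Constants $C_n,c_n>0$ may also depend on $n$. Norms are Euclidean or operator norms.

### A. Storage capacity

**Theorem 1.** *Let $f=f_w$, $0<a<1$ and $0<\gamma<w^d/(2|D|)$. Fix any sufficiently large $\ell$. With probability tending to one as $N\to\infty$, there are couplings with $J_{ii}=0$ such that, for $b_i=m$:*

*(i) $V^\mu(x)$ is a fixed point of (1) for every $\mu\le p$ and every $x\in M$.*

*(ii) If $\|V(0)-V^\mu(x)\|=r\sqrt N$ with $r\le c_n$, then there is an $x'$ with*
$$|x'-x|\le C_nr,\qquad\|V(\tau)-V^\mu(x')\|\le C_nre^{-c\tau}\sqrt N .$$

The basin thus contains every perturbation whose size per unit is below a constant independent of $N$. If $a=1$, the theorem applies after an arbitrarily small random fraction of the fields is dropped.

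For the converse, the centers may be uniform either on the lattice or on all of $M$. Call the set of allowed centers $M_0$.

**Theorem 2.** *Let $0<a\le1$. Let $f\ge0$ be continuous, compactly supported and not identically zero on $M_0$. Suppose the closure of $\{f>0\}$ contains $k_f$ points $x_l\in M_0$ such that no $r\in M_0$ has $f(x_l-r)>0$ for two different $l$.*

*If $\gamma>1/(2k_f)$ and $\ell$ is large, then with probability tending to one no $b\in\mathbb R^N$ and no $J$ with zero diagonal make all the $V^\mu(x)$ fixed points.*

For $f_w$ one can take the $2^d$ points $-\frac{w-1}2(1,\dots,1)+we$, with $e\in\{0,1\}^d$. Also $w^d/(2|D|)\to2^{-d-1}$ as $w\to\infty$. The two theorems therefore meet, and the best capacity in this family of fields is
$$\boxed{\ \alpha_c\simeq\frac1{2^{d+1}\,a\ln|M|}\ }\qquad(|M|\to\infty).\tag3$$

In one dimension with continuous centers, the two ends of the support give $k_f=2$ for every $f$. No field shape and no couplings can then exceed the constant $1/4$.

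For $w=1$ one can take all the points of $\mathcal N$. The threshold for that single profile is then exactly $\gamma=1/(2^{d+2}-2)$.

Theorem 2 is proved in Appendix C.

### B. The couplings

We use Hebbian couplings with kernel $K$, uniform inhibition, and a correction carried by a small reserved set of inputs. The correction cancels the crosstalk exactly near the fields of the receiving unit. Elsewhere it only has to keep the unit below threshold. Exact cancellation takes $O(p)=O(N/\ln n)$ conditions per unit, which is why it costs nothing to leading order. Repairing a Hebbian stage with unused inputs is an idea of Kim and Roche [14].

Let $G_c^\mu=\{j:r_j^\mu=c\}$, and define residuals $\varrho$ by
$$\sum_{j\in G_c^\mu}J_{ij}=K(r_i^\mu-c)-\beta+\varrho_{i\mu c}.$$
The $K$ term is zero if unit $i$ has no field in chart $\mu$. For a chart and a window put $S=\bigcup_{c\in\Omega}G_c^\mu$. Set $\varepsilon=\alpha^{1/5}$, which is small for large $n$.

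**Proposition.** *Under the hypotheses of Theorem 1 there is a $\theta$, independent of $n$, such that with probability tending to one some $J$ with zero diagonal has the following properties.*

- **(P1)** $\varrho_{i\mu c}=0$ *whenever* $|c-r_i^\mu|_\infty\le4w$.
- **(P2)** $\sum_{c\in x+B}|\varrho_{i\mu c}|\le(\theta-1)m$ *for all $i,\mu$ and all sites $x$.*
- **(P3)** *For every chart and window, $\|(Jy)_S\|\le\frac14\|y\|$ if $y$ is supported on $S$ and sums to zero on each $G_c^\mu$.*
- **(P4)** *We have $\|J\|\le C_n$. For every $S$ and all sets $A,A'$ of at most $c_nN$ units, $\|J_{SA}\|\le C$ and $\|J_{AS}\|+\|J_{AA'}\|\le C\varepsilon$.*

The Proposition is proved in Appendices A and B. We now deduce Theorem 1 from it.

### C. Fixed points and their stability

Center a window at the site nearest to $x$. The support of $v(x)$ lies within distance $w$ of this site. By (P1), units in $S$ receive exactly the inputs of Sec. II.

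For any other unit, $K$ vanishes on the support of $v(x)$. Since $v(x)$ is a convex combination of cubes, (P2) bounds the input by $-\beta m+(\theta-1)m+m=-m$. This proves (i).

For (ii), write $V=U+e^{-\tau}\Delta$ with $\Delta=V(0)-V^\mu(x)$. Then $U(0)=V^\mu(x)$, $U\ge0$, and
$$\dot U=-U+[JU+m+e^{-\tau}J\Delta]^+ .$$
Split $U$ into its group means $u_c$ for $c\in\Omega$, the deviations $y$ from these means, and the part $U'$ outside $S$. Put
$$h=J(y+U')+e^{-\tau}J\Delta .$$
We use the norm $\|\cdot\|_*=\sqrt{n/(aN)}\,\|\cdot\|$. With probability tending to one, all groups have size $(1+o(1))aN/n$.

Suppose for now that $\|u-v(x)\|$ and $\|h\|_*$ stay below a small constant $c_n$.

*Units outside $S$.* Their input is at most $-m/2+h_i$. It is therefore positive only on a set $A(\tau)$ small enough for (P4). Define $\dot\varphi=-\varphi+\|h_A\|_*$ with $\varphi(0)=0$. Then $U'$ is a superposition of vectors supported on such sets, with total norm at most $\varphi$. So (P3) and (P4) give
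$$\|h_S\|_*\le\tfrac14\|y\|_*+C\varphi+C_nre^{-\tau},\qquad\|h_A\|_*\le C\varepsilon(\|y\|_*+\varphi)+C_nre^{-\tau}.\tag4$$

*Units in $S$.* The derivative $\dot u_c$ is the group average of $-\min(u_c,g_c-h_i)$. For scalars with $u\ge0$,
$$g\min(u,g-h)\ge\tfrac12g\min(u,g)-2h^2,$$
as one checks separately for $|g|\ge2|h|$ and $|g|<2|h|$. Hence $\dot E\le-\Gamma/2+3\|h_S\|_*^2$. Rectification is 1-Lipschitz, so also $\frac d{d\tau}\|y\|_*^2\le-\|y\|_*^2+\|h_S\|_*^2$.

Let $\mathcal L=E(u)+\|y\|_*^2+\varphi^2/\varepsilon$. Then
$$\dot{\mathcal L}\le-\frac\Gamma2-\|y\|_*^2-\frac{\varphi^2}\varepsilon+4\|h_S\|_*^2+\frac{\|h_A\|_*^2}\varepsilon .$$
By (4), the last two terms are at most $(\frac34+C\varepsilon)\|y\|_*^2+C\varphi^2+C_nr^2e^{-2\tau}$. For small $\varepsilon$, Lemma 1 gives $\dot{\mathcal L}\le-c\mathcal L+C_nr^2e^{-2\tau}$. Since $\mathcal L(0)=0$, it follows that $\mathcal L\le C_nr^2e^{-c\tau}$.

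Thus $\|h\|_*$ and $\|\dot u\|\le\|F(u)\|+C\|h_S\|_*$ are at most $C_nre^{-c\tau/2}$. For small $r$, our provisional assumption therefore holds for all time. Moreover $u$ converges exponentially to a zero $v(x')$ of $E$, within $C_nr$ of $v(x)$. Taking centers of mass gives $|x'-x|\le C_nr$. ∎

### D. Comparison with the Hebbian rule

The following evaluation of the diluted mean-field equations of Ref. [2] is formal, and no theorem depends on it. Take $a=1$ and the one-dimensional kernel $e^{-|r|}$ used there.

For large $|M|$ the peak approaches the noiseless profile $V$. At unit threshold the noise variance is $\alpha\int V^2$. Background activity is negligible as long as this variance is below $1/(2\ln|M|)$. For gain $(1+s^2)/2$,
$$\int V^2=\frac{(1+s^2)^2}{4s^4}\Big[(3+s^2)\frac{\pi-\arctan s}s+3\Big].$$
The minimum is about $3.2$, which gives $\alpha_c\ln|M|\to0.155$. Equation (3) is about $1.6$ times larger, and it stores every position.

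## IV. INFORMATION STORAGE

Ref. [2] defines $I_s$ as the information per synapse about the field centers that can be obtained by observing the attractor states. It was approximated there in one dimension and left uncomputed in two.

In the present network the attractor states determine every center, because the fields are reproduced without noise. With $H_2$ the binary entropy, as $N\to\infty$,
$$I_s=\alpha\,[\,a\log_2|M|+H_2(a)\,]\ \ge\ \frac\gamma{\ln2}.$$
One can therefore approach $1/(2^{d+1}\ln2)$ bits per synapse. This is $0.36$ in one dimension and $0.18$ in two.

## V. DISCUSSION

The law $\alpha_c\sim1/\ln|M|$, found in Ref. [2] for one learning rule, also holds for optimal couplings under the requirement of exact storage. Within this law, spatial resolution need not cost capacity.

This does not contradict Ref. [7]. A chart of binary units imposes new constraints at every finer scale. Graded units with piecewise-linear fields impose a bounded number of constraints per field width.

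The results have several limits.

- They are asymptotic. The proof needs $|M|$ far beyond biological sizes, and it gives no estimate for small environments.
- The couplings are asymmetric and finely tuned, and we give no local rule that learns them.
- For $d\ge2$, the constant in (3) is shown to be optimal only among the fields $f_w$.
- Theorem 2 concerns exact storage. Approximate retrieval can escape bounds of Gardner type [15].

## APPENDIX A: CONSTRUCTION OF THE COUPLINGS

Here $n$ is large and fixed, $\alpha\asymp1/\ln n$, and $o(1)$ refers to $N\to\infty$. An event holds *with overwhelming probability* (w.o.p.) if its failure probability is smaller than every power of $1/N$.

All random quantities below are bounded by fixed powers of $N$, so such failures are negligible in moments. By Markov's inequality they are, w.o.p., also negligible in conditional moments.

We use three published results.

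- **(F1)** [16] Let $G$ be a sum of independent centered matrices with dimensions $O(N)$. Suppose each summand has norm $O(N^{-1/2})$, the covariance matrix of the entries of $G$ has norm $O(1/N)$, and $\sigma_G^2=\max(\|\mathbb EGG^T\|,\|\mathbb EG^TG\|)=O(1)$. Then $\mathbb E\|G\|\le2\sigma_G+o(1)$.
- **(F2)** [17] Consider a convex 1-Lipschitz function of independent vectors, each confined to a set of diameter $\delta$. It deviates from its median by more than $u$ with probability at most $4e^{-u^2/4\delta^2}$.
- **(F3)** [18, Cor. 1.4] Let a $d_1\times d_2$ matrix have independent isotropic rows $\mathbf x$. Suppose $\mathbb P(\|P\mathbf x\|^2>u)\le C_0u^{-2}$ for every orthogonal projection $P$ and every $u>C_0\operatorname{rank}P$. Then its expected norm is at most $C(C_0)(\sqrt{d_1}+\sqrt{d_2})$.

### 1. Inputs

Put $\Theta=(\theta-5)\sqrt m-1$. As $\theta\to\infty$, $\|K\|^2/\Theta^2\to|D|/m$, where $\|K\|^2=\sum_cK(c)^2$. We can therefore fix a large $\theta$ with
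$$2\gamma\|K\|^2<(\Theta-2)^2.\tag{A1}$$
Next fix a large integer $Q$, independent of $n$, and divide the units into $Q$ equal blocks. We assume that $2Q$ divides $N$. Otherwise the leftover units receive connections like those of the first block and send none.

It suffices to construct the rows of $J$ for one block $I_0$. Let $I_2$ be the cyclically next block, arranged in $N_2$ pairs $(j,j')$. Let $I_1$ consist of the remaining $N_1$ units. The rows vanish on $I_0$, so $J_{ii}=0$.

Index columns by $k=(\mu,c)$ and let $\eta_{jk}=\mathbf 1[r_j^\mu=c]$. Define
$$X_{jk}=\sqrt{\frac n{aN_1}}\Big(\eta_{jk}-\frac an\Big)\ \ (j\in I_1),\qquad Y_{jk}=\sqrt{\frac n{2aN_2}}\,(\eta_{jk}-\eta_{j'k})\ \ (\text{pairs in }I_2).$$
Both matrices have independent centered rows. Their mean Gram matrix $\Sigma$ has one block $I-\frac an\mathbf 1\mathbf 1^T$ per chart, so $1-a\preceq\Sigma\preceq1$.

A single subscript selects columns, and a superscript $\mu$ selects the columns of chart $\mu$. Put $s_0=\sqrt\alpha\,p/n$.

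**Lemma 2.** *Let $G$ be $X$ or $Y$. Let $T$ be a set of at most $Cp$ columns, independent of $G$. W.o.p. $\|G\|^2\le C\alpha n$, and*
$$\|G_U^TG_U-\Sigma_{UU}\|\le C\varepsilon,\qquad\|G_{S,U\setminus\mu}\|\le C\varepsilon .$$
*These bounds hold for all $U$ obtained by adding at most $2s_0$ columns to $T$, and for all charts $\mu$ and windows. For $Y$, the rows $S$ are the pairs meeting $S$. The bound $\|G_U\|\le C$ also holds for a single block of $X$, if $T$ is independent of that block.*

*Proof.* For a fixed matrix $H$ with $\|H\|\le1$, (F1) gives
$$\mathbb E\|HG_U\|\le C\sqrt{(\operatorname{rank}H+|U|)/N}+o(1).$$
By (F2), this is exceeded by $\varepsilon$ with probability at most $4e^{-c\varepsilon^2N/n}$. There are at most $e^{C\sqrt\alpha N/n}$ sets $U$, so a union bound applies. Since $S$ is independent of the charts other than $\mu$, this proves everything except the Gram estimate.

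For the Gram estimate, the entries within a chart are uniformly $o(1)$ by Hoeffding's inequality. The remainder equals $4\,\mathbb E_\pi G_{U\cap\pi}^TG_{U\setminus\pi}$, padded with zeros, where $\pi$ is a uniformly random set of charts. For each $\pi$, condition on $G_{U\cap\pi}$ and apply the preceding bound with $H=G_{U\cap\pi}^T/C$. Markov's inequality then allows the average over $\pi$, at the cost of a polynomial factor in the failure probability. ∎

### 2. The Hebbian stage

To control operator norms later, we make each row a Lipschitz function of a continuous variable.

Let $t^\mu=(c^\mu,s^\mu)$ be independent and uniform on a star. The star has one ray $s\in[0,1]$ for each site $c$, and the rays are joined at $s=0$. Declare $r^\mu=c^\mu$ if $s^\mu>1-a$, and no field otherwise. This reproduces the law of the centers of one unit.

On the star, $\operatorname{Var}\psi\le\mathbb E(\psi-\psi(0))^2\le\mathbb E\psi'^2$. This Poincaré inequality tensorizes. Applying it to powers of $\psi$ gives
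$$\|\psi-\mathbb E\psi\|_{L^q}\le Cq\,\|\nabla\psi\|_{L^q},\qquad q\ge2,\tag{A2}$$
for functions of $t=(t^\mu)$, with an absolute constant.

Choose a Lipschitz function $A(s)$ that vanishes on $[0,1-a]$, with $\int A=a$ and $\int A^2\le(1+1/Q)a$. Put
$$\omega_{(\mu,c)}=A(s^\mu)K(c^\mu-c),\qquad\tilde\omega=\omega-\mathbb E\omega .$$
Given the centers, the mean of $\omega_{(\mu,c)}$ is $K(r^\mu-c)$.

Let $\Pi$ subtract the mean within each block, and let $\rho_k=\frac n{aN_1}\sum_{j\in I_1}\eta_{jk}$. The crosstalk is
$$\phi=X^T\Pi X\tilde\omega-\omega-\beta(\rho-\mathbf 1).$$
Let $T_{\rm m}=\{(\mu,c):|c-c^\mu|_\infty\le4w\}$. The fraction of $\phi_k$ to be cancelled is
$$\chi_k=\min\Big\{1,\ \max\Big(\frac{s^\mu}{1-a}\mathbf 1[k\in T_{\rm m}],\ \|\phi_{k+D}\|-\Theta\Big)\Big\},$$
where $k+D$ is taken within the chart. Put $e_k=\chi_k\phi_k$. Both $\chi$ and $e$ vanish outside
$$T_0=T_{\rm m}\cup\{k:\|\phi_{k+D}\|\ge\Theta\}.$$
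Finally put $m_\mu=\sum_{k\in T_0\cap\mu}(1+|e_k|)$. Let $T$ consist of $T_0$ together with all columns of the charts that have $m_\mu>(1-a)n/10$. All these objects are independent of $Y$.

**Lemma 3.** *W.o.p. in $X$:*

*(a) For every $k$, $\mathbb P_t(k\in T)\le C/n$ and $\mathbb E_te_k^2\le C\alpha/n$.*

*(b) W.o.p. in $t$, we have $|T|\le Cp$, $\|e\|^2\le C\alpha p$ and $\|X_{T_0+D}\|\le C$.*

*Proof.* Let $\mathsf A=X^T\Pi X$. The entries of $\mathsf A-\Sigma$ and of $\rho-\mathbf 1$ are w.o.p. below $N^{-0.4}$. So, entrywise,
$$\phi^\mu=\sum_{\nu\ne\mu}\mathsf A^{\mu\nu}\tilde\omega^\nu+O(1/n).$$
Given $X$, the sum has independent terms of size $o(1)$ and does not involve $t^\mu$.

Its covariance is $\sum_{\nu\ne\mu}\mathsf A^{\mu\nu}\Xi\mathsf A^{\nu\mu}$, with $\Xi=\operatorname{Cov}\omega^\nu$. Given $X^\mu$, these terms are independent. They have mean $N_1^{-1}\operatorname{tr}(\Sigma^{\nu\nu}\Xi)\mathsf A^{\mu\mu}$ and are w.o.p. below $C_nN^{-0.8}$. The covariance is therefore w.o.p. at most $(\sigma^2+o(1))I$, where
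$$\sigma^2=\frac{Q+1}{Q-2}\,\frac{\gamma\|K\|^2}{\ln n}.$$

Apply the central limit theorem, with convergence of moments. For large $Q$, (A1) gives
$$\mathbb E_t\big[1+\phi_k^2\,;\ \|\phi_{k+D}\|\ge\Theta-\tfrac32\big]\le n^{-1-c}.\tag{A3}$$
This proves (a) with $T_0$ in place of $T$. It also gives $\mathbb E_tm_\mu\le C$, so Markov's inequality handles the added charts.

For (b), bound the number of exceedances by $\|\psi\|^2$, where $\psi_k$ is a ramp of width $\frac12$ in $\|\phi_{k+D}\|$. Both $\|\psi\|$ and $\|e\|$ are $C_n$-Lipschitz in $t$. By (A2) they are w.o.p. within $N^{1/4}$ of their means. This bounds $|T_0|$ and $\|e\|$. The added charts contain at most $C\sum_\mu m_\mu\le Cp$ columns.

For the last bound, fix a block of $I_1$ and write $\phi=\phi'+\phi''$. Here $\phi'$ is the contribution of that block, including its share $1/(Q-2)$ of $\beta\mathbf 1-\omega$. The same calculation gives (A3) for $\phi''$. It gives variance at most $\sigma^2/(Q-2)+o(1)$ for $\phi'$. For large $Q$ we thus have $\mathbb P_t(\|\phi'_{k+D}\|\ge\frac12)\le n^{-3}$.

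Consequently $T_0$ is covered by two sets. The first is $T_{\rm m}\cup\{k:\|\phi''_{k+D}\|\ge\Theta-1\}$, which has size at most $Cp$ and is independent of the block. The second is $\{k:\|\phi'_{k+D}\|\ge1\}$, which has size at most $Cp/n^2\ll s_0$. Apply Lemma 2 to each block and add the bounds. ∎

### 3. The correction

Let $\kappa=N^{-4}$. Given closed intervals $\mathcal I_k$, let $Z$ minimize
$$\|Z\|^2+\kappa^{-1}\sum_k\operatorname{dist}(Y_k^TZ,\mathcal I_k)^2 .$$
Then $Z=Y\lambda$ with $\kappa\lambda_k=\pi_k-Y_k^TZ$, where $\pi_k$ is the point of $\mathcal I_k$ nearest to $Y_k^TZ$. This point is the lower end if $\lambda_k>0$ and the upper end if $\lambda_k<0$.

Suppose the endpoints of two families of intervals differ by at most $\delta_k$. Then $(\lambda_k-\lambda'_k)(\pi_k-\pi'_k)\le|\lambda_k-\lambda'_k|\delta_k$. Summing over $k$,
$$\|Z-Z'\|^2+\kappa\|\lambda-\lambda'\|^2\le\|\delta\|\,\|\lambda-\lambda'\|.$$
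So $Z$ is always Lipschitz in the endpoints, with a constant polynomial in $N$. If $\lambda$ and $\lambda'$ are supported in a set $U$ of Lemma 2, then
$$\|Z-Z'\|+\|\lambda-\lambda'\|\le C\|\delta\|.\tag{A4}$$

We will use the intervals
$$\mathcal I_k(t,z)=-e_k-\chi_kY_k^Tz+(1-\chi_k)[-1,1],$$
and we write $Z(t,z)$ for the solution. The vector $z$ will be chosen to center the rows.

As a reference, let $Z^0(t)=Y\lambda^0$ be the solution with $z=0$ and with the constraints outside $T$ removed. Comparison with intervals centered at zero gives $\|Z^0\|+\|\lambda^0\|\le C\|e\|$ w.o.p. Put $\xi=Y^TZ^0$.

**Lemma 4.** *(a) W.o.p., $\sum_{k\notin T}([\,|\xi_k|-\frac14]^+)^2\le p/n^2$.*

*(b) With probability tending to one, $\|\mathbb E_tZ^0\|^2\le C\alpha p/n$.*

*Proof.* The vector $\lambda^0$ minimizes $\frac12\|Y_T\lambda\|^2$ plus a convex function that does not depend on $Y$. Let $\lambda^{(j)}$ and $Z^{(j)}$ be the solution with row $j$ of $Y$ set to zero. Comparing the two minima gives
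$$\|Z^0-Z^{(j)}\|\le|(Y\lambda^{(j)})_j|\le N^{1/4}\quad\text{w.o.p.}\tag{A5}$$
The last step is Hoeffding's inequality, since $\lambda^{(j)}$ is independent of row $j$ and has norm $O(\sqrt N)$. In particular $\|Z^0\|_\infty\le N^{1/4}$.

(a) Condition on $X$, on $t$, and on the $\eta_{jk}$ with $k\in T$. This fixes $Z^0$. The unrevealed centers remain independent. In chart $\mu$ each takes a given value outside $T$ with probability $p_\mu\le1/((1-a)n)$.

For $k\notin T$, the conditional mean of $\xi_k$ is $-p_\mu\sum_{k'\in T\cap\mu}\xi_{k'}$. Its modulus is at most $p_\mu m_\mu+o(1)\le\frac18$. The conditional variance is at most $C\|Z^0\|^2/N\le C\alpha^2$, and the summands are $o(1)$.

By Bernstein's inequality, each term in (a) has mean at most $Ce^{-c/\alpha^2}\le n^{-4}$. The square root of the sum is convex and $\|Z^0\|$-Lipschitz in $Y$. So (F2) completes the proof.

(b) We use a projection argument in the spirit of Ref. [19]. Fix everything except the centers of pair $j$. Let $P_t$ be conditional expectation given those indicators of the pair that lie in columns $T(t)$.

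For a centered function $\psi$ of a single center, Cauchy–Schwarz gives
$$\|P_t\psi\|^2_{L^2}\le\frac1{1-a}\sum_{k\in T\cap\mu}\frac an\,\psi(k)^2 .$$
Lemma 3(a) then gives $\mathbb E_t\|P_t\psi\|^2_{L^2}\le\frac Cn\|\psi\|^2_{L^2}$. This extends to every centered function of the centers of the pair. Indeed, $P_t$ is a tensor product of projections. It preserves each Hoeffding component, and on that component it is dominated by any one factor.

Now $Z^0_j(t)$ is invariant under $P_t$. It is also centered, being odd under exchange of the two units. For $\bar Z=\mathbb E_tZ^0$ we have $\|\bar Z_j\|^2_{L^2}=\mathbb E_t\langle P_t\bar Z_j,Z_j^0\rangle$. Therefore
$$\mathbb E_j\bar Z_j^2\le\frac Cn\,\mathbb E_j\mathbb E_t(Z_j^0)^2,$$
where $\mathbb E_j$ averages over the pair.

Multiply by $H(\|\mathbb E_tZ^{(j)}\|/\sqrt N)$, where $H$ is a Lipschitz function with values in $[0,1]$. This factor is independent of pair $j$. By (A5) it differs from $\bar H=H(\|\bar Z\|/\sqrt N)$ by $o(1)$. Summing over $j$ gives
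$$\mathbb E\big[\|\bar Z\|^2\bar H\big]\le C_1\frac{\alpha p}n\,\mathbb E\bar H+o(N).$$
Choose $H$ so that $\bar H=0$ for $\|\bar Z\|^2\le2C_1\alpha p/n$ and $\bar H=1$ for $\|\bar Z\|^2\ge3C_1\alpha p/n$. Then $\mathbb E\bar H\to0$. ∎

Call $t$ *good* if the conclusions of Lemmas 3(b) and 4(a) hold, together with those of Lemma 2 for $(X,T_{\rm m})$ and $(Y,T)$. From now on we fix $X,Y$ satisfying Lemmas 3(a) and 4(b), and such that $t$ is good w.o.p. This event has probability tending to one.

*Restoring all the constraints.* Let $t$ be good. The vector $Z^0$ remains the solution if we impose the intervals $\max(1,|\xi_k|)\,[-1,1]$ outside $T$. Call a family of intervals *admissible* if its endpoints differ from this reference family by $\|\delta\|\le c\sqrt{s_0}$, with $c$ small.

For any family, if $k\notin T$ and $\lambda_k\ne0$, then
$$\tfrac34\le[\,|\xi_k|-\tfrac14]^++|Y_k^T(Z-Z^0)|+\delta_k .$$
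If there were $\lceil s_0\rceil$ such columns, we would get $\frac34\sqrt{s_0}\le\sqrt p/n+C\|Z-Z^0\|+\|\delta\|$. So there are fewer than $s_0$ of them as long as $\|Z-Z^0\|$ and $\|\delta\|$ are below a small multiple of $\sqrt{s_0}$. In that range (A4) gives $\|Z-Z^0\|\le C\|\delta\|$.

Move the endpoints continuously from the reference family to an admissible one. By the last bound, the solution never leaves this range. Thus every admissible family has $\lambda$ supported on $T$ and at most $s_0$ further columns. In particular, **(A4) holds for any two admissible families**.

*Centering.* Consider the compact convex set
$$\mathcal Z=\{z:\ \|z\|^2\le\alpha^{3/4}p/n,\ \ \|Y^Tz\|_\infty\le2\}.$$
For $z\in\mathcal Z$ and good $t$, the family $\mathcal I(t,z)$ has $\|\delta\|\le\|Y_T^Tz\|+\sqrt p/n\ll\sqrt{s_0}$. It is therefore admissible. Also $\mathbb E_t\|Y_T^Tz\|^2\le\frac Cn\|Y\|^2\|z\|^2\le C\alpha\|z\|^2$. Hence
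$$\|\mathbb E_tZ(t,z)\|\le C\sqrt{\alpha p/n}+C\sqrt\alpha\,\|z\|,$$
$$|Y_k^T\mathbb E_tZ(t,z)|\le1+\mathbb E_t(|e_k|+2\chi_k)+o(1)\le2 .$$
So the continuous map $z\mapsto-\mathbb E_tZ(t,z)$ sends $\mathcal Z$ into itself. By Brouwer's theorem we may fix $z\in\mathcal Z$ with $\mathbb E_t(Z+z)=0$.

### 4. Proof of (P1) and (P2)

Define $\mathbf j(t)\in\mathbb R^N$ as follows. On $I_1$ it equals $\sqrt{N/(aN_1)}\,\Pi X\tilde\omega$. On the two members of pair $j$ it equals $\pm\sqrt{N/(2aN_2)}\,(Z+z)_j$. On $I_0$ it is zero. Then $\mathbb E_t\,\mathbf j=0$.

For $i\in I_0$, with centers $r_i=(r_i^\mu)_\mu$, take the row
$$J_i=\sqrt{\frac nN}\ \mathbb E_t[\,\mathbf j\mid r_i\,]-\frac{\beta n}{aN_1}\mathbf 1_{I_1}.\tag{A6}$$
Its residuals are $\varrho_{ik}=\mathbb E_t[\phi_k+Y_k^T(Z+z)\mid r_i]$. For good $t$,
$$|\phi_k+Y_k^T(Z+z)|\le(1-\chi_k)(|\phi_k|+3)+\kappa|\lambda_k| ,\qquad\kappa\|\lambda\|\le N^{-3}.$$

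Consider a cube $x+B$. If $\|\phi_{x+B}\|\ge(\theta-5)\sqrt m$, then $\chi=1$ on the whole cube, because $B-B\subset D$. Otherwise $\sum_{x+B}|\phi_k|\le(\theta-5)m$. After averaging over $t$, we get $\sum_{x+B}|\varrho_{ik}|\le(\theta-2)m+o(1)$.

Let $T_i$ be the set of columns named in (P1). There $\chi=1$, so the residuals have norm $O(N^{-3})$. Remove them by adding $-Y_{T_i}(Y_{T_i}^TY_{T_i})^{-1}\varrho_{i,T_i}$ to $Z$. By Lemma 2 this changes the row by $O(N^{-3})$. It gives (P1) exactly, preserves (P2), and is negligible below. ∎

## APPENDIX B: NORMS OF THE COUPLING MATRIX

Give each $i\in I_0$ an independent $t_i$ that generates its centers. Norms are convex. By (A6) and Jensen's inequality, it is therefore enough to bound w.o.p. the matrix $\mathbf M$ with rows $\mathbf j(t_i)$, and to treat the inhibition separately.

Fix a chart $\mu$ and a window. There are $O(N)$ choices, so w.o.p. estimates hold for all of them at once. We have $|S|\le CN/n$. Let $\mathcal H$ be the space of vectors on $S\setminus I_0$ that sum to zero on each $G_c^\mu\cap I_1$ and on each $G_c^\mu\cap I_2$.

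### 1. Lipschitz estimates

Near a good $t$ with all $s^\nu>0$, only the intervals in $T_0$ move. The fraction $\chi_k$ varies only where $|\phi_k|\le\Theta+1$. So the endpoints move by at most
$$C\|dt\|+C\|d\phi_{T_0+D}\|\le C(1+\|X_{T_0+D}\|^2)\|dt\|\le C\|dt\| .$$
By (A4), $dZ=Y_U\,d\lambda$ with $\|d\lambda\|\le C\|dt\|$ and $U$ as in Lemma 2. Also $d\omega$ is supported on $T_{\rm m}$. Hence $\mathbf j$ has local Lipschitz constant at most $C$.

Now take a unit vector $y\in\mathcal H$.

On $I_1$ we have $X^{\mu T}y=0$ and $\|\Pi y-y\|\le C/\sqrt n$. Lemma 2 then gives $\|X_{T_{\rm m}}^T\Pi y\|\le C\varepsilon$.

On $I_2$ put $\tilde y_j=y_j-y_{j'}$. The entry $(Y^{\mu T}\tilde y)_c$ involves only those units of $S$ whose partner has center $c$. There are w.o.p. at most $CN/n^2$ of them. So $\|Y^{\mu T}\tilde y\|\le C/\sqrt n$, and Lemma 2 gives $\|Y_U^T\tilde y\|\le C\varepsilon$.

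Thus the projection $\mathbf j_{\mathcal H}$ has local Lipschitz constant at most $C\varepsilon$ at good $t$. At other $t$ the constants are polynomial in $N$. The bounds $C$ and $C\varepsilon$ therefore hold in every fixed $L^q$, for large $N$.

Let $t_i'$ be $t_i$ with its $\mu$-th coordinate resampled. Let $\mathbf M'$ have rows $\mathbf j(t_i')$ for $i\in S\cap I_0$. These rows are independent and centered, and they are independent of the set $S\cap I_0$.

The path from $t_i$ to $t_i'$ has length at most $2$, and w.o.p. its bad part is negligible. So resampling changes the rows in $S$ by at most $C\sqrt{N/n}$ in Frobenius norm. On $\mathcal H$ the change is at most $C\varepsilon\sqrt{N/n}$.

### 2. Proof of (P3)

By (A2), $\mathbf j_{\mathcal H}/(C\varepsilon)$ has covariance at most $I$. Add an independent Gaussian vector to make it isotropic, and call the sum $\mathbf x$.

For every projection $P$, the mean of $\|P\mathbf x\|$ is at most $\sqrt{\operatorname{rank}P}$. Its fourth central moment is bounded, by (A2), which also holds with Gaussian factors. Thus (F3) applies. Removing the Gaussian by Jensen's inequality gives
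$$\mathbb E\big\|\mathbf M'|_{\mathcal H}\big\|\le C\varepsilon\sqrt{N/n}.$$
Applying (A2) to all the $t_i'$ together shows that this norm is w.o.p. within $N^{1/4}$ of its mean. The inhibition annihilates $\mathcal H$. Hence $\|(Jy)_{S\cap I_0}\|\le C\varepsilon\|y\|$ for $y\in\mathcal H$.

A general $y$ in (P3) also has means $u_c$ on $G_c^\mu\cap I_1$ and $u'_c$ on $G_c^\mu\cap I_2$. Put $N_g=aN/n$. The sum of $y$ over $G_c^\mu$ vanishes, and only a fraction $2/Q+o(1)$ of that group lies outside $I_1$. So
$$\|u\|^2\le\frac{3\|y\|^2}{QN_g},\qquad\|u'\|^2\le\frac{C\|y\|^2}{N_g}.$$

Let $i\in S\cap I_0$, $k=(\mu,c)$ and $\bar\phi_{ik}=\mathbb E_t[\phi_k\mid r_i]$. The row $J_i$ sums to $K(r_i^\mu-c)-\beta+\bar\phi_{ik}$ on $G_c^\mu\cap I_1$. By (P1) it sums to $-\bar\phi_{ik}$ on $G_c^\mu\cap I_2$.

Given the centers in chart $\mu$, the $\bar\phi_{ik}$ are independent across $i$. By the proof of Lemma 3, their second moments are at most $C\alpha$ and their higher moments are bounded. They therefore contribute at most $C\sqrt\alpha\,\|y\|$ w.o.p.

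There are $(1+o(1))|\Omega|N_g/Q$ rows in $S\cap I_0$. So the terms $K-\beta$ contribute at most $C_\theta\|y\|/Q$, where $C_\theta$ depends only on $d,w,\theta$. Adding the squares over the $Q$ blocks gives
$$\|(Jy)_S\|\le(C_\theta Q^{-1/2}+C\varepsilon)\|y\| .$$
This proves (P3), when first $Q$ and then $n$ is taken large.

### 3. Proof of (P4)

On the good set, $\mathbf j$ is $C_n$-Lipschitz. If $\|t-t'\|\le c_n\sqrt N$, the intervals of $t'$ are admissible for $t$, and (A4) applies. For more distant points, use $\|\mathbf j\|\le C\sqrt N$.

Walking along each ray and back exhibits the star as a Lipschitz image of an interval, and hence of a Gaussian variable. Let $\psi\ge0$ be $C_n$-Lipschitz on the set where all rows are good. Gaussian isoperimetry then gives
$$\mathbb P\big(\text{all rows good},\ \psi>2\|\psi\|_{L^2}+v\big)\le e^{-c_nv^2}.$$

Fix unit vectors $u$ and $y$. The rows are independent and centered, so (A2) gives the following bounds.

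| $\psi$ | bound on its $L^2$ norm |
|---|---|
| $\lvert u^T\mathbf My\rvert$ | $C$ |
| $\lVert(u^T\mathbf M)_S\rVert$ | $C\varepsilon\sqrt{N/n}$ |
| $\lVert\mathbf M'y\rVert$ | $C\sqrt{N/n}$ |

The second line uses that $\mathcal H$ has codimension $2|\Omega|$ among vectors on $S\setminus I_0$.

A $\frac14$-net of all unit vectors has $e^{CN}$ points. This gives $\|\mathbf M\|\le C_n\sqrt N$.

Nets for all supports of size $\delta N$ have $e^{C\delta\ln(1/\delta)N}$ points in total. Take $v=\varepsilon\sqrt{N/n}$, and take $\delta$ small depending on $n$. The three lines then give the bounds on $J_{AA'}$, $J_{AS}$ and $J_{SA}$, respectively. The inhibition adds at most $C_n$ to $\|J\|$, and at most $C_n\sqrt\delta$ to the other three norms. ∎

## APPENDIX C: UPPER BOUND FOR ARBITRARY COUPLINGS

The bound is a spatial analogue of Gardner's sparse limit [8]. The proof must allow for a few very large couplings, for which the inputs are not Gaussian.

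Unit 1 has a field in $p'=(a+o(1))p$ charts. Translate these charts so that its center is the origin. Choose $L=\lfloor cn\rfloor$ points $y_l\in M_0$ outside its field, so far apart that no unit is active at two of them.

Put $\bar f=\mathbb EV_j^\mu(y_l)$ and $s^2=\mathbb EV_j^\mu(y_l)^2\asymp1/n$. For small $c$, Cauchy–Schwarz gives $L\bar f^2\le s^2/2$.

Write $J$ for the vector of couplings onto unit 1, and define
$$h_{\mu l}(J)=\sum_{j\ne1}J_j\big(V_j^\mu(y_l)-\bar f\big),\qquad u_j=\frac1{k_fp'}\sum_\mu\sum_{l\le k_f}\big(V_j^\mu(x_l)-\bar f\big).$$
The input to unit 1 must be nonpositive at each $y_l$. By continuity it must be nonnegative at each $x_l$. Storage therefore requires a $J\ne0$ with
$$h_{\mu l}(J)\le J\cdot u\qquad\text{for all }\mu,l.\tag{C1}$$

Let $\langle\cdot\rangle$ be the average over $\mu$ and $l$. With probability tending to one, the following statements hold.

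1. $\|u\|\le s\vartheta$, where $\vartheta^2=2(1-\delta)\ln n$ for some fixed $\delta\in(0,1)$. Indeed $\operatorname{Var}u_j\le s^2/(k_fp')$, the $u_j$ are independent, and $\gamma>1/(2k_f)$.
2. All the $|u_j|$ and $|\langle V_j-\bar f\rangle|$ are at most $N^{-1/3}$, by Hoeffding's inequality.
3. $\langle h(J)^2\rangle\le n\|J\|^2$ for all $J$. For each $l$ the pattern matrix has independent, bounded, centered entries. Its squared norm is thus at most $CN$, and $CN/p'\le n$.
4. $\langle|h(J)|\rangle\ge n^{-2}\|J\|$ for all $J$ with at most $\sqrt N$ nonzero entries.

To see statement 4, fix a unit vector $J$. Then $\mathbb E|h|\ge(\mathbb Eh^2)^{3/2}(\mathbb Eh^4)^{-1/2}\ge c/n$. The average over charts falls below half of this with probability at most $e^{-c_nN}$. Now use statement 3 and an $n^{-3}$-net of the sparse unit vectors, which has $e^{o(N)}$ points.

Suppose that a unit vector $J$ satisfies (C1). Write $J=J'+J''$, where $J'$ contains the entries of modulus above $N^{-1/4}$. Then $J'$ has at most $\sqrt N$ entries and $\|J'\|_1\le N^{1/4}$. Statements 1 and 2 give
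$$h_{\mu l}(J)\le s\vartheta\|J''\|+o(1),\qquad\langle h(J')\rangle=o(1).$$

*Case $\|J''\|\le n^{-3}$.* By statement 3,
$$\langle|h(J')|\rangle=2\langle[h(J')]^+\rangle+o(1)\le Cn^{-5/2}.$$
This contradicts statement 4.

*Case $\|J''\|>n^{-3}$.* Rescale so that $\|J''\|=1$. Then $\|J'\|\le n^3$ and $\|J''\|_\infty\le n^3N^{-1/4}$. For each possible support of $J'$, take an $n^{-10}$-net of the set of such pairs. These nets have at most $n^{CN}$ points in total.

Let $\hat J=\hat J'+\hat J''$ be a net point near $J$, and put $H_{\mu l}=h_{\mu l}(\hat J')$. Then $\langle H^2\rangle\le n^7$ and $\langle H\rangle=o(1)$.

Discard each chart in which some $|h_{\mu l}(J-\hat J)|>s/2$ or some $|H_{\mu l}|>n^{10}$. By statement 3, the discarded fraction is at most $Cn^{-12}$. By Cauchy–Schwarz, the average of $H$ over the remaining set $\mathcal M$ of charts is at least $-s$. On $\mathcal M$,
$$h_{\mu l}(\hat J'')\le s(\vartheta+1)-H_{\mu l}.\tag{C2}$$

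Fix $\hat J$ and $\mathcal M$, and condition on the centers of the units in the support of $\hat J'$. The vectors $(h_{\mu l}(\hat J''))_{l\le L}$ are independent across charts. By the multivariate Berry–Esseen theorem, their laws converge uniformly to a Gaussian with covariance $s^2I-\bar f^2\mathbf 1\mathbf 1^T$. The density of this Gaussian is at most $\sqrt2$ times the density with covariance $s^2I$.

Let $\Phi$ be the standard normal distribution function. The $H_{\mu l}$ are bounded independently of $N$, and $\Phi$ is log-concave. So for large $N$ the probability of (C2) is at most
$$\prod_{\mu\in\mathcal M}2\prod_l\Phi\Big(\vartheta+1-\frac{H_{\mu l}}s\Big)\le2^{p'}\Phi(\vartheta+2)^{Lp'/2}\le\exp(-p'n^{\delta/2}).$$

There are at most $2^{p'}n^{CN}$ choices of $(\hat J,\mathcal M)$, and $p'\asymp N/\ln n$. For large $n$ the union bound tends to zero. This proves Theorem 2. ∎

## REFERENCES

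[1] A. Samsonovich and B. L. McNaughton, J. Neurosci. **17**, 5900 (1997).

[2] F. P. Battaglia and A. Treves, Phys. Rev. E **58**, 7738 (1998); arXiv:cond-mat/9807101.

[3] R. Monasson and S. Rosay, Phys. Rev. E **87**, 062813 (2013); **89**, 032803 (2014).

[4] M. S. Centonze *et al.*, *Guerra interpolation for place cells*, arXiv:2408.13856; M. S. Centonze, *Hebbian Field Networks*, arXiv:2612.12022.

[5] A. Barra, M. S. Centonze, M. Marra Solazzo and D. Tantari, arXiv:2511.02441.

[6] E. Cerasti and A. Treves, Front. Cell. Neurosci. **7**, 112 (2013).

[7] A. Battista and R. Monasson, Phys. Rev. Lett. **124**, 048302 (2020); arXiv:1910.05941.

[8] E. Gardner, J. Phys. A **21**, 257 (1988).

[9] H. Agmon and Y. Burak, Adv. Neural Inf. Process. Syst. **36** (2023).

[10] M. Noorman, B. K. Hulse, V. Jayaraman, S. Romani and A. M. Hermundstad, Nat. Neurosci. **27**, 2207 (2024).

[11] U. Cohen and M. Lengyel, arXiv:2507.10383.

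[12] T. S. Motzkin and E. G. Straus, Canad. J. Math. **17**, 533 (1965); X. Xie, R. H. R. Hahnloser and H. S. Seung, Neural Comput. **14**, 2627 (2002); C. Curto, A. Degeratu and V. Itskov, Neural Comput. **25**, 2858 (2013).

[13] A. J. Hoffman, J. Res. Natl. Bur. Stand. **49**, 263 (1952). For the use of error bounds to prove linear convergence, see Z.-Q. Luo and P. Tseng, Ann. Oper. Res. **46**, 157 (1993).

[14] J. H. Kim and J. R. Roche, J. Comput. Syst. Sci. **56**, 223 (1998).

[15] F. Schönsberg, Y. Roudi and A. Treves, Phys. Rev. Lett. **126**, 018301 (2021).

[16] T. Brailovskaya and R. van Handel, *Universality and sharp matrix concentration inequalities*, Geom. Funct. Anal. **34** (2024), arXiv:2201.05142. We combine their edge universality with the Gaussian bound of A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Invent. Math. **234**, 419 (2023).

[17] M. Talagrand, Publ. Math. IHÉS **81**, 73 (1995).

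[18] N. Srivastava and R. Vershynin, Ann. Probab. **41**, 3081 (2013).

[19] A. Dembo, A. Kagan and L. A. Shepp, Bernoulli **7**, 343 (2001).
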